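\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Depth of graded rings and transforms of contracted ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of Zariski \cite[Appendix 5]{ZS}, the basic method for studying an $\m$-primary
ideal $I$ of a two-dimensional regular local ring $(R,\m)$ has been to blow up $\m$. One extends
$I$ to a ring $S=R[\m/\ell]$, with $\ell\in\m\setminus\m^2$, and removes a power of $\ell$ to
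obtain the transform $I'$. The method is best suited to contracted ideals, those with $I=IS\cap R$
for some $\ell$. Complete ideals are of this kind, and their associated graded rings are
Cohen-Macaulay, see \cite{LT,H}. For other contracted ideals the depth of $\gr_I(R)$ can be $0$, $1$
or $2$.

Conca, De Negri, Jayanthan and Rossi \cite[Thm. 3.11]{CDJR} discovered that this depth can be
computed after blowing up: if $I$ is contracted and $\ell$ is coprime for $I$, then
$$\depth\gr_I(R)=\min\{\depth\gr_{I'S_N}(S_N)\ :\ N\supseteq I' \text{ a maximal ideal of } S\}.$$
Their theorem is the starting point for the classification in \cite{CDR} of the homogeneous
contracted ideals with Cohen-Macaulay associated graded ring. Its proof in \cite{CDJR}, the only one
known to us, consists of four implications, two for the Cohen-Macaulay property and two for positive
depth. It relies on the theorem that products of contracted ideals are contracted, and on the fact,
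taken from the proof of \cite[Thm. 5.1]{H}, that $JI$ is contracted for a minimal reduction $J$ of
$I$. The case of positive depth also requires superficial elements and an iterative lowering of
denominators in $S$.

The purpose of this note is to give a shorter proof, which needs none of these tools and works over
any infinite residue field. The four implications are replaced by one isomorphism.

In Section 2 we attach to a reduction $(a,b)$ of $I$ the sequence of maps
$$I/aR\xrightarrow{\ b\ } I^2/aI\xrightarrow{\ b\ } I^3/aI^2\xrightarrow{\ b\ }\cdots.$$
The ring $\gr_I(R)$ has positive depth when all the maps are injective, is Cohen-Macaulay when they
are all surjective, and conversely (Proposition \ref{criterion}). This repackages known criteria.
The kernels and cokernels are the modules in Huneke's fundamental lemma \cite{H1}, and the second
statement is the criterion of Huckaba and Marley \cite[Thm. A, Prop. 2.6]{HM}, which is also used in
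\cite{CDJR}. We derive it from the theorems of Valabrega-Valla and Brian\c con-Skoda. Neither of them
concerns contracted ideals or transforms, and they are the only results we quote beyond textbook
commutative algebra.

Section 3 is devoted to contracted ideals. A count of lengths gives $\m I=\ell I+a\m$, and hence
$IS=I+aS$ (Lemma \ref{extension}). The first equality is known from the theory of joint reductions
and of ideals of minimal mixed multiplicity, see \cite{V,DRV}; D'Cruz \cite[\S 3]{D} uses it and its
version for the powers of $I$ to compare $\gr_I(R)$ with the fiber cone of $I$. Our contribution is
to deduce from it that $I$ and $I'$ have \emph{the same} sequence of maps (Proposition \ref{iso}).
The formula for the depth (Theorem \ref{main}) follows because injectivity and surjectivity are
local properties.

\section{Reductions and associated graded rings}

Throughout, $(R,\m)$ is a regular local ring of dimension two, $I$ is an $\m$-primary ideal, and
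$\lambda$ denotes length. The depth of $\gr_I(R)=\bigoplus_{n\ge0}I^n/I^{n+1}$ is taken at its
homogeneous maximal ideal. An ideal $J\subseteq I$ is a reduction of $I$ if $I^{r+1}=JI^r$ for some
$r$. When $R/\m$ is infinite, $I$ has a reduction with two generators.

Let $J=(a,b)$ be such a reduction. Then $a,b$ is a regular sequence in $R$, and the classes
$\bar a,\bar b\in I/I^2$ form a homogeneous system of parameters of $\gr_I(R)$. We use the following
forms of two classical theorems.
\begin{itemize}
\item[(VV)] \cite[Cor. 2.7]{VV} The sequence $\bar a,\bar b$ is regular in $\gr_I(R)$ if and only if
$J\cap I^{n+1}=JI^n$ for all $n\ge1$.
\item[(BS)] \cite{LS,LT} In a regular local ring, an ideal $J$ with two generators contains the
integral closure of $J^2$. In particular $I^2\subseteq J$.
\end{itemize}

For $n\ge1$, multiplication by $b$ defines a map
$$\beta_n:\ I^n/aI^{n-1}\longrightarrow I^{n+1}/aI^n.$$

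\begin{proposition}\label{criterion}
Let $J=(a,b)$ be a reduction of $I$. Then:
\begin{itemize}
\item[(1)] $\depth\gr_I(R)\ge1$ if and only if $\beta_n$ is injective for all $n\ge1$;
\item[(2)] $\depth\gr_I(R)=2$ if and only if $\beta_n$ is surjective for all $n\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The depth is positive if and only if no non-zero homogeneous element of $\gr_I(R)$ is killed by
both $\bar a$ and $\bar b$. This says that $(I^{n+1}:J)\cap I^{n-1}=I^n$ for all $n\ge1$ or
equivalently, by induction on $n$, that $I^n:J=I^{n-1}$ for all $n\ge1$. Since $a,b$ is a regular
sequence, the solutions of $bu=av$ with $u,v\in I^n$ are the pairs $(u,v)=(aw,bw)$ with $w\in I^n:J$.
Therefore
$$\ker\beta_n=a(I^n:J)/aI^{n-1}\simeq (I^n:J)/I^{n-1},$$
and (1) follows.

(2) The cokernel of $\beta_n$ is $I^{n+1}/JI^n$, which equals $(J\cap I^{n+1})/JI^n$ by (BS). By (VV)
these modules all vanish if and only if the system of parameters $\bar a,\bar b$ is a regular
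sequence, that is, if and only if $\gr_I(R)$ has depth $2$.
\end{proof}

\section{Contracted ideals and their transforms}

From now on the field $k=R/\m$ is infinite. We write $\mu(I)=\lambda(I/\m I)$ for the number of
generators of $I$, and $d=o(I)$ for its order, so that $I\subseteq\m^d$ and
$I\not\subseteq\m^{d+1}$. Among the equivalent definitions of a contracted ideal we choose the
numerical one; for the others see Remark \ref{definitions}.

\begin{definition}
The ideal $I$ is \emph{contracted} if $\mu(I)=d+1$. An element $\ell\in\m\setminus\m^2$ is
\emph{coprime} for $I$ if $I+(\ell)=\m^d+(\ell)$.
\end{definition}

Thus $\ell$ is coprime when its initial form in $\gr_\m(R)$ fails to divide the initial form of some
element of $I$ of order $d$. In the language of \cite{ZS,CDJR}, it does not divide the characteristic
form of $I$. Such elements exist because $k$ is infinite.

Fix a coprime element $\ell$ and put $S=R[\m/\ell]$. The \emph{transform} of $I$ is the ideal
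$I'=\ell^{-d}IS$ of $S$, and $\Max(I')$ is the set of maximal ideals of $S$ containing it. If
$\m=(x,\ell)$, then $S\simeq R[z]/(x-z\ell)$ and $S/\ell S\simeq k[z]$. The ideal $I'$ contains a
power of $\ell$. It also has non-zero image in $k[z]$, since for $f\in I$ of order $d$ the image of
$f/\ell^d$ is the dehomogenized initial form of $f$. So $S/I'$ is Artinian, and for $N\in\Max(I')$ the
ring $S_N/\ell S_N$ is a discrete valuation ring. Hence $S_N$ is regular of dimension two and $I'S_N$
is primary for its maximal ideal.

Fix also a reduction $J=(a,b)$ of $I$, say $I^{r+1}=JI^r$. In the discrete valuation ring $R/(\ell)$
this equality forces $J$ and $I$ to have the same image, and that image has colength $d$. It is
generated by one of $a,b$, so we may assume that
\begin{equation}\label{choice}
\lambda(R/(\ell,a))=d.
\end{equation}
In particular $\ell,a$ is a regular sequence. Put $a'=a/\ell^d$, $b'=b/\ell^d$ and $J'=(a',b')S$.
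Extending $I^{r+1}=JI^r$ to $S$ and cancelling $\ell^{(r+1)d}$ gives
\begin{equation}\label{reduction}
(I')^{r+1}=J'(I')^r.
\end{equation}

\begin{lemma}\label{extension}
If $I$ is contracted, then $IS=I+aS$.
\end{lemma}

\begin{proof}
The relations on $\ell,a$ are generated by $(a,-\ell)$, which belongs to $I\oplus\m$. So the map
$(u,v)\mapsto \ell u+av$ induces an isomorphism $R/I\oplus R/\m\simeq(\ell,a)/(\ell I+a\m)$. By
\eqref{choice},
\begin{equation}\label{count}
\lambda\bigl(I/(\ell I+a\m)\bigr)=\lambda(R/(\ell,a))+\lambda(R/\m)=d+1.
\end{equation}
As $\ell I+a\m\subseteq\m I$ and $\lambda(I/\m I)=d+1$, we get $\m I=\ell I+a\m$. Dividing by $\ell$
yields $(\m/\ell)I\subseteq I+aS$. Thus the $R$-module $I+aS$ is stable under multiplication by
$\m/\ell$, and so it is an ideal of $S$. It lies between $I$ and $IS$, hence equals $IS$.
\end{proof}

\begin{proposition}\label{iso}
If $I$ is contracted, then for every $n\ge1$ division by $\ell^{nd}$ induces an isomorphism of
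$R$-modules
$$\theta_n:\ I^n/aI^{n-1}\longrightarrow (I')^n/a'(I')^{n-1}.$$
\end{proposition}

\begin{proof}
Since $I^nS=\ell^{nd}(I')^n$ and $aI^{n-1}S=\ell^{nd}a'(I')^{n-1}$, we must show that the natural map
$I^n/aI^{n-1}\to I^nS/aI^{n-1}S$ is bijective. Multiplying the equality of Lemma \ref{extension} by
$I^{n-1}$, we obtain
$$I^nS=I^n+aI^{n-1}S.$$
This is the surjectivity. By induction it also gives $I^jS=I^j+a^jS$ for all $j\ge0$, and therefore
$$aI^{n-1}S=aI^{n-1}+a^nS.$$
Now $a^nS\cap R=a^nR$, because $S\subseteq R[1/\ell]$ and $\ell$ is regular on $R/(a^n)$. Hence
$aI^{n-1}S\cap R=aI^{n-1}+a^nR=aI^{n-1}$, which is the injectivity.
\end{proof}

We can now prove the theorem of \cite{CDJR}. The minimum of the empty set is taken to be $2$, so that
the powers of $\m$ need not be excluded.

\begin{theorem}\label{main}
Let $(R,\m)$ be a two-dimensional regular local ring with infinite residue field, $I$ a contracted
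ideal, $\ell$ a coprime element for $I$, and $I'$ the transform of $I$ in $S=R[\m/\ell]$. Then
$$\depth\gr_I(R)=\min\{\depth\gr_{I'S_N}(S_N)\ :\ N\in\Max(I')\}.$$
\end{theorem}

\begin{proof}
Let $\beta'_n$ denote multiplication by $b'$. For every $n\ge1$ the square
$$
\begin{CD}
I^n/aI^{n-1} @>{\beta_n}>> I^{n+1}/aI^n\\
@V{\theta_n}VV @VV{\theta_{n+1}}V\\
(I')^n/a'(I')^{n-1} @>{\beta'_n}>> (I')^{n+1}/a'(I')^n
\end{CD}
$$
commutes, and its vertical maps are bijective by Proposition \ref{iso}. So $\beta_n$ is injective
(respectively, surjective) if and only if the $S$-linear map $\beta'_n$ is, and this can be tested at
the maximal ideals $N$ of $S$.

If $N\notin\Max(I')$, then $I'S_N=S_N$, and by \eqref{reduction} one of $a',b'$ is a unit of $S_N$.
In this case $(\beta'_n)_N$ is multiplication by $b'$ on $S_N/a'S_N$, which is bijective. If
$N\in\Max(I')$, then $(a',b')S_N$ is a reduction of $I'S_N$ by \eqref{reduction}, and the
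$(\beta'_n)_N$ are the maps attached to it in Section 2.

Apply Proposition \ref{criterion} to $R$ and to the rings $S_N$. For $i=1$ and for $i=2$ we find that
$\depth\gr_I(R)\ge i$ if and only if $\depth\gr_{I'S_N}(S_N)\ge i$ for all $N\in\Max(I')$. All these
depths lie in $\{0,1,2\}$, so the proof is complete.
\end{proof}

Taking cokernels in the same square, we see that reduction numbers are preserved as well, apart from
the distinction between $0$ and $1$.

\begin{corollary}
If $I$ is contracted, then $I^{n+1}/JI^n\simeq(I')^{n+1}/J'(I')^n$ for all $n\ge1$.
\end{corollary}

\begin{remark}\label{definitions}
Contracted ideals may also be defined by requiring that $I=IR[\m/y]\cap R$, or that $I:y=I:\m$, for
some $y\in\m\setminus\m^2$; see \cite[2.1, 2.3]{H}. For completeness we check that either condition
gives the hypothesis used above. The first implies the second, since $fy\in I$ gives
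$f\m=fy(\m/y)\subseteq IR[\m/y]\cap R$. Assume the second. The minimal free resolution of $R/I$ has
ranks $1,\mu(I),\mu(I)-1$, and $\Tor_2^R(R/I,k)\simeq(I:\m)/I$. The kernel and the cokernel of $y$ on
$R/I$ have the same length. Hence
$$\mu(I)-1=\lambda((I:\m)/I)=\lambda((I:y)/I)=\lambda(R/(I,y))\ge d.$$
The opposite inequality follows from \eqref{count}, which holds for every $\m$-primary ideal.
\end{remark}

\begin{example}
In $R=k[x,y]_{(x,y)}$ take the contracted ideal $I=(x^4,x^3y^2,x^2y^5,xy^6,y^8)$, with $\ell=y$,
$a=x^4$ and $b=y^8$. Setting $z=x/y$, we have $I'=(z^4,z^3y,zy^3,y^4)$, $a'=z^4$ and $b'=y^4$. The
element $w=z^2y^2$ is not in $I'$, while $a'w=(z^3y)^2$ and $b'w=(zy^3)^2$. So $a'w$ defines a
non-zero class in $\ker\beta'_2$. Under $\theta_2$ it corresponds to the class of $x^6y^4$ in
$\ker\beta_2$, and $\depth\gr_I(R)=0$.
\end{example}

\end{document}
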